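# Cellular motivic spectra as sheaves on the moduli of oriented formal groups: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoric proved that, after $p$-completion, cellular motivic spectra over $\mathbf C$ are ind-coherent sheaves on the connective cover of the moduli stack of oriented formal groups. We give a short proof by writing down the comparison functor. Cellular modules over periodic algebraic cobordism are modules over an ordinary $\mathbb E_\infty$-ring, so the cobar complex of a motivic spectrum already defines a quasi-coherent sheaf. The construction of the equivalence uses neither filtered or synthetic spectra nor the element $\tau$, and it treats all primes at once.

## 1. Introduction

Let $\mathcal C$ be the $\infty$-category of cellular motivic spectra over $\mathbf C$, with unit $\mathbf 1$. Let $\mathcal M$ be the moduli stack of oriented formal groups, $c:\mathcal M\to X=\tau_{\ge0}\mathcal M$ its connective cover, and $\mathcal M^\heartsuit$ the classical stack of formal groups. Write $\omega$ for the dualizing line on $X$ and $\beta:\Sigma^2\omega\to\mathcal O_X$ for the Bott map.

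**Theorem.** *There is a colimit-preserving symmetric monoidal functor $\Phi:\mathcal C\to\operatorname{IndCoh}(X)$ which, for every prime $p$, induces an equivalence*
$$\mathcal C^\wedge_p\simeq \operatorname{IndCoh}(X)^\wedge_p .$$
*Under this equivalence,*
$$S^{t,w}\leftrightarrow\Sigma^{t-2w}\omega^{\otimes -w},\qquad \tau\leftrightarrow\beta,\qquad \mathbf 1[\tau^{-1}]\leftrightarrow\mathcal O_{\mathcal M},\qquad \mathbf 1/\tau\leftrightarrow\mathcal O_{\mathcal M^\heartsuit}.$$
*The equivalence is compatible with the forgetful functors from both sides to filtered spectra.*

### Earlier proofs

The equivalence and the dictionary are due to Gregoric [G2, Theorem 1.6.1 and Corollary 1.6.2]. His proof has three stages.

1. Following Gheorghe–Isaksen–Krause–Ricka [GIKR], present $\mathcal C^\wedge_p$ as modules over a filtered $\mathbb E_\infty$-ring. This requires a coherently multiplicative tower of powers of $\tau$, which rests on the Gheorghe–Isaksen comparison of motivic and classical stems [GI].
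2. By a second monadicity argument, present $\operatorname{IndCoh}(X)$ as modules over another filtered $\mathbb E_\infty$-ring.
3. Identify the two filtered rings, using the computation of $\pi_{*,*}\mathrm{MGL}^\wedge_p$ and the convergence of the motivic Adams–Novikov spectral sequence.

Pstrągowski [P] identifies $\mathcal C^\wedge_p$ with $p$-complete even synthetic spectra. He presents both as categories of sheaves and compares the sites, using a generalization of [GI]. His comparison functor is also defined integrally. This method is developed further in [HP] and [AP]. Bachmann–Burklund–Xu [BBX] replace filtered spectra by sphere-graded spectra and treat many base fields. Each of these approaches produces an intermediate model, which must then be compared with sheaves on $X$.

### What is new

The contribution of this note is a proof with no intermediate model. If $P$ is periodic algebraic cobordism and $\Gamma=\operatorname{map}(\mathbf 1,-)$, then on compact objects
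$$\Phi(E)=\Gamma(P^{\otimes\bullet+1}\otimes E)\otimes_{\Gamma(P^{\otimes\bullet+1})}\tau_{\ge0}(\mathrm{MP}^{\otimes\bullet+1}).$$
This is a composite of base change functors, so it is symmetric monoidal by construction. Full faithfulness modulo $p$ is the single line (4) below. Stages 1 and 2 disappear, along with the comparison of filtered $\mathbb E_\infty$-structures. The Gheorghe–Isaksen theorem becomes a corollary.

Two facts about $\mathrm{MGL}$ from stage 3 remain, as Lemmas 1 and 2. Their statements are known. The first is a form of the key observation of [GIKR, Lemma 6.7], and the second is Adams–Novikov convergence [HKO, Ma]. We prove both from the foundational theorems listed in §2, without running a spectral sequence. The idea of using a periodization to describe cellular modules topologically is Spitzweck's [Sp].

## 2. Definitions and quoted results

A map in a stable $\infty$-category is a *mod $p$ equivalence* if $p$ acts invertibly on its cofibre. Exact functors preserve such maps. The $p$-completion of a presentably symmetric monoidal stable $\infty$-category is its symmetric monoidal localization at these maps. Remark 1 treats the other common convention.

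### The stack

The space $\mathcal M(A)$ is contractible if the $\mathbb E_\infty$-ring $A$ is complex periodic, and empty otherwise [Ell, §4.3]. Let $\mathrm{MP}$ be any $\mathbb E_\infty$-ring with underlying homotopy ring $\mathrm{MU}[u^{\pm1}]$, where $|u|=2$. Put
$$R^\bullet=\mathrm{MP}^{\otimes\bullet+1},\qquad B^\bullet=\tau_{\ge0}R^\bullet .$$
By the Thom isomorphism, each $R^n$ has even homotopy, and $\operatorname{Spec}\mathrm{MP}\to\mathcal M$ is a faithfully flat cover. Its Čech nerve is $\operatorname{Spec}R^\bullet$. Connective covers of stacks are computed termwise [G1, Corollaries 2.3.7 and 1.3.7], so
$$\operatorname{QCoh}(\mathcal M)=\operatorname{Tot}\operatorname{Mod}_{R^\bullet},\qquad \operatorname{QCoh}(X)=\operatorname{Tot}\operatorname{Mod}_{B^\bullet},\qquad c^*=-\otimes_{B^\bullet}R^\bullet .$$
We regard sheaves as cosimplicial modules and take truncations termwise.

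If $L$ is a line bundle on $X$, each $L^n$ is a retract of a finite free $B^n$-module. Hence the canonical map $L\to c^*L$ of cosimplicial modules gives
$$L\simeq\tau_{\ge0}(c^*L).\tag{1}$$
The dualizing line $\omega$ is a line bundle, and the universal orientation identifies $c^*\omega$ with $\Sigma^{-2}\mathcal O_{\mathcal M}$. Therefore
$$\omega^{\otimes -w}\simeq\tau_{\ge0}\Sigma^{2w}R^\bullet\qquad(w\in\mathbf Z).\tag{2}$$
The Bott map $\beta$ is the canonical map $\tau_{\ge2}R^\bullet\to\tau_{\ge0}R^\bullet$.

As in [G2], $\operatorname{IndCoh}(X)=\operatorname{Ind}(\mathcal D)$, where $\mathcal D\subset\operatorname{QCoh}(X)$ is the thick subcategory generated by the $\omega^{\otimes w}$. The category $\operatorname{IndCoh}(\mathcal M)$ is defined in the same way. In the theorem, $\mathcal O_{\mathcal M}$ and $\mathcal O_{\mathcal M^\heartsuit}$ stand for their direct images on $X$. The latter is $\pi_0R^\bullet$, by Quillen's theorem.

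### Motivic spectra

Put $T=S^{2,1}$ and $T^wE=T^{\otimes w}\otimes E$. We have $\mathcal C=\operatorname{Ind}(\mathcal C^c)$, where $\mathcal C^c$ is the thick subcategory generated by the $T^w$. Its objects are dualizable. All motivic limits are taken in $\mathcal C$, where $\pi_{*,*}$ detects equivalences.

The functor $\Gamma=\operatorname{map}(\mathbf 1,-):\mathcal C\to\mathrm{Sp}$ preserves limits and colimits, and $\pi_i\Gamma(T^wE)=\pi_{i-2w,-w}E$. Betti realization $\mathrm{Be}:\mathcal C\to\mathrm{Sp}$ is symmetric monoidal, preserves colimits, and sends $S^{t,w}$ to $S^t$. Its effect on mapping spectra is a lax symmetric monoidal transformation $\Gamma\to\mathrm{Be}$.

The spectrum $\mathrm{MGL}$ is a cellular $\mathbb E_\infty$-ring which realizes to $\mathrm{MU}$, compatibly with orientations. By the Thom isomorphism, $\mathrm{MGL}\otimes\mathrm{MGL}$ is a sum of spectra $T^w\mathrm{MGL}$. The periodization
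$$P=\bigoplus_{w\in\mathbf Z}T^w\mathrm{MGL}$$
has a canonical $\mathbb E_\infty$-structure as a Thom spectrum [BH, §16]. We take $\mathrm{MP}=\mathrm{Be}(P)$.

We quote four theorems. Write $G=S^{1,1}$, and let $\eta:G\to\mathbf 1$ be the Hopf map.

**(M) Connectivity** (Morel; see [Ho, Theorem 2.3]). If $E$ is $k$-connective in the homotopy $t$-structure, then $\pi_{t,w}E=0$ for $t-w<k$. Connectivities add under tensor products, and $S^{t,w}$ is $(t-w)$-connective. The unit of $\mathrm{MGL}$ factors through a map $\mathbf 1/\eta\to\mathrm{MGL}$ with $2$-connective cofibre [Ho, proofs of Lemma 3.7 and Theorem 3.8].

**(H) Hopkins–Morel–Hoyois** [Ho]. Let $a_n\in\pi_{2n,n}\mathrm{MGL}$, for $n\ge1$, be the images of polynomial generators of the Lazard ring. Put
$$Q_0=\mathrm{MGL},\qquad Q_n=\operatorname{cofib}(a_n:T^nQ_{n-1}\to Q_{n-1}).$$
Then $\operatorname{colim}_nQ_n$ is the motivic cohomology spectrum $M\mathbf Z$.

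By Quillen's theorem, $\pi_*\mathrm{Be}(Q_n)=\mathbf Z[a_{n+1},a_{n+2},\dots]$. In particular $\mathrm{Be}(M\mathbf Z)=H\mathbf Z$.

**(S) Motivic cohomology of $\mathbf C$** (Suslin [Su]; see [Le] for Betti realization). For $w<0$, we have $\Gamma(T^wM\mathbf Z)=0$. For $w\ge0$, the realization map $\Gamma(T^wM\mathbf Z)\to\Sigma^{2w}H\mathbf Z$ is a mod $p$ equivalence. The second assertion says that $H^{*,*}(\mathbf C;\mathbf F_p)$ is polynomial on one class of bidegree $(0,1)$ with nonzero realization.

**(E) The sphere is $\eta$-complete.** Here $E$ is called *$\eta$-complete* if
$$\lim(\cdots\xrightarrow{\eta} G^{\otimes2}\otimes E\xrightarrow{\eta} G\otimes E\xrightarrow{\eta} E)=0.$$
For $E=\mathbf 1$, this limit vanishes modulo $2$ by [HKO, Theorem 1] or [BHop, Theorem 5.1]. It then vanishes integrally, because $\eta$ acts invertibly on it and $2\eta=0$ over $\mathbf C$.

## 3. Two lemmas on algebraic cobordism

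**Lemma 1.** *If $E$ is a sum of spectra $T^w\mathrm{MGL}$, then $\Gamma E$ is connective, and the resulting map $\Gamma E\to\tau_{\ge0}\mathrm{Be}(E)$ is a mod $p$ equivalence.*

*Proof.* Both functors preserve sums, so it suffices to prove the assertions for all the spectra $T^wQ_n$. We use a form of Nakayama's lemma. Let $h$ be a functor from these spectra to abelian groups such that:

- (a) each sequence $h(T^{w+n}Q_{n-1})\to h(T^wQ_{n-1})\to h(T^wQ_n)$ is exact;
- (b) $\operatorname{colim}_nh(T^wQ_n)=0$ for every $w$;
- (c) for all sufficiently large $w$, $h(T^wQ_n)=0$ for every $n$.

Then $h=0$. Indeed, suppose that $h(T^vQ_n)=0$ for all $v>w$ and all $n$. By (a), the maps $h(T^wQ_{n-1})\to h(T^wQ_n)$ are injective, so by (b) these groups are zero. Condition (c) starts this descending induction on $w$.

First take $h=\pi_i\Gamma$ with $i<0$. Condition (a) is clear. Each $Q_n$ is connective, and hence so is their colimit. By (M), $\Gamma(T^wQ_n)$ and $\Gamma(T^wM\mathbf Z)$ are therefore $w$-connective. This gives (c). By (H), the colimit in (b) is $\pi_i\Gamma(T^wM\mathbf Z)$, which vanishes by connectivity for $w\ge0$ and by (S) for $w<0$. Thus every $\Gamma(T^wQ_n)$ is connective.

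We can now define, on these spectra,
$$D(E)=\operatorname{cofib}\bigl(\Gamma E\to\tau_{\ge0}\mathrm{Be}(E)\bigr).$$
Take $h=\pi_i(D/p)$ for any $i$. The cofibre sequences defining the $Q_n$ realize to sequences that are short exact on homotopy groups. The functor $\tau_{\ge0}$ preserves such cofibre sequences, which gives (a). By (H), the colimit in (b) is $\pi_i(D(T^wM\mathbf Z)/p)$. This is zero by (S), since $\tau_{\ge0}\Sigma^{2w}H\mathbf Z$ is zero for $w<0$ and is $\Sigma^{2w}H\mathbf Z$ otherwise. Finally, $D(T^wQ_n)$ is $w$-connective for $w\ge0$, which gives (c). Thus $D/p=0$. ∎

Write $P^\bullet=P^{\otimes\bullet+1}$.

**Lemma 2.** *The map $\mathbf 1\to\operatorname{Tot}P^\bullet$ is an equivalence.*

*Proof.* For an $\mathbb E_\infty$-ring $U$, the map $E\to\operatorname{Tot}(E\otimes U^{\otimes\bullet+1})$ is an equivalence whenever $E$ is a retract of a $U$-module. Now $P$ is an $\mathrm{MGL}$-module and $\mathrm{MGL}$ is a retract of $P$. So there are equivalences under $\mathbf 1$
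$$\operatorname{Tot}_nP^{\otimes n+1}\xrightarrow{\ \simeq\ }\operatorname{Tot}_{m,n}\bigl(\mathrm{MGL}^{\otimes m+1}\otimes P^{\otimes n+1}\bigr)\xleftarrow{\ \simeq\ }\operatorname{Tot}_m\mathrm{MGL}^{\otimes m+1}.$$
Put $I=\operatorname{fib}(\mathbf 1\to\mathrm{MGL})$. By the usual identification of the Tot tower with the Adams tower [MNN, §2], we must show that
$$F=\operatorname{fib}\bigl(\mathbf 1\to\operatorname{Tot}\mathrm{MGL}^{\otimes\bullet+1}\bigr)\simeq\lim_nI^{\otimes n}$$
vanishes.

The map $\eta$ acts as zero on $\mathrm{MGL}$-modules, so they are $\eta$-complete. Complete objects are closed under limits, so $F$ is $\eta$-complete by (E). It therefore suffices to show that $C\otimes F=0$, where $C=\mathbf 1/\eta$.

By (M), $\eta$ lifts to a map $G\to I$ with $1$-connective cofibre. Hence $I$ is connective and $J=\operatorname{cofib}(G^{\otimes2}\to I^{\otimes2})$ is $1$-connective. As for any map between invertible objects, $\eta^2$ acts as zero on the cofibre $C$. So $C\otimes I^{\otimes2}\to C$ factors through $C\otimes J$.

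Iterating, the transition map $C\otimes I^{\otimes n+2k}\to C\otimes I^{\otimes n}$ factors through the $k$-connective object $C\otimes J^{\otimes k}\otimes I^{\otimes n}$. By (M), it is zero on $\pi_{t,w}$ once $k>t-w$. Every tower $\{\pi_{t,w}(C\otimes I^{\otimes n})\}_n$ is thus pro-zero, and
$$C\otimes F\simeq\lim_n\,(C\otimes I^{\otimes n})=0.\qquad∎$$

## 4. The equivalence

### The functor

Let $\mathcal E$ be a presentably symmetric monoidal stable $\infty$-category. There is a colimit-preserving symmetric monoidal functor
$$\operatorname{Mod}_{\operatorname{End}(\mathbf 1_{\mathcal E})}\to\mathcal E,$$
natural in $\mathcal E$, with right adjoint $\operatorname{map}(\mathbf 1_{\mathcal E},-)$. By the Schwede–Shipley theorem, it is an equivalence if the unit is a compact generator [HA, §4.8.5 and Proposition 7.1.2.7].

The category $\operatorname{Mod}_{P^n}(\mathcal C)$ has compact generators $T^wP^n$. By periodicity, *all of them are equivalent to the unit $P^n$*. Setting $A^\bullet=\Gamma(P^\bullet)$, we obtain an equivalence of cosimplicial symmetric monoidal $\infty$-categories
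$$\operatorname{Mod}_{P^\bullet}(\mathcal C)\simeq\operatorname{Mod}_{A^\bullet}.$$

Betti realization gives a map $A^\bullet\to R^\bullet$ of cosimplicial $\mathbb E_\infty$-rings. Each $P^n$ is a sum of spectra $T^w\mathrm{MGL}$. By Lemma 1, this map therefore lifts uniquely to $A^\bullet\to B^\bullet$, and the lift is a mod $p$ equivalence. Define $\Phi$ on $\mathcal C^c$ as the exact symmetric monoidal functor
$$\mathcal C^c\xrightarrow{P^\bullet\otimes-}\operatorname{Tot}\operatorname{Mod}_{P^\bullet}(\mathcal C)\simeq\operatorname{Tot}\operatorname{Mod}_{A^\bullet}\xrightarrow{-\otimes_{A^\bullet}B^\bullet}\operatorname{Tot}\operatorname{Mod}_{B^\bullet}=\operatorname{QCoh}(X).$$

By naturality in $\mathcal E$, the functor $\mathrm{Be}:\operatorname{Mod}_{P^\bullet}(\mathcal C)\to\operatorname{Mod}_{R^\bullet}$ corresponds to base change along $A^\bullet\to R^\bullet$. This gives an equivalence of symmetric monoidal functors
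$$c^*\Phi(E)\simeq\mathrm{Be}(E)\otimes\mathcal O_{\mathcal M}.\tag{3}$$

Since $T^wP^n\simeq P^n$, the sheaf $\Phi(T^w)$ is a line bundle. By (1), (3) and (2),
$$\Phi(T^w)\simeq\tau_{\ge0}\Sigma^{2w}R^\bullet\simeq\omega^{\otimes-w}.$$
So $\Phi$ maps $\mathcal C^c$ into $\mathcal D$, and its image contains the generators of $\mathcal D$. Passing to Ind-objects gives $\Phi:\mathcal C\to\operatorname{IndCoh}(X)$.

### It is an equivalence after $p$-completion

For $E\in\mathcal C^c$, the map $\Gamma E\to\operatorname{map}(\mathcal O_X,\Phi E)$ induced by $\Phi$ is the composite
$$\Gamma E\longrightarrow\operatorname{Tot}\Gamma(P^\bullet\otimes E)\longrightarrow\operatorname{Tot}\bigl(\Gamma(P^\bullet\otimes E)\otimes_{A^\bullet}B^\bullet\bigr).\tag{4}$$
The first arrow is an equivalence by Lemma 2, because $E$ is dualizable. The second is a mod $p$ equivalence because $A^\bullet\to B^\bullet$ is one. Applying this to $E^\vee\otimes E'$ shows that
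$$\operatorname{map}(E,E')\to\operatorname{map}(\Phi E,\Phi E')\tag{5}$$
is a mod $p$ equivalence for all compact $E$ and $E'$.

Since $\Phi$ sends a set of compact generators to a set of compact generators, its right adjoint $\Psi$ preserves colimits and is conservative. By (5), the unit $E'\to\Psi\Phi E'$ is a mod $p$ equivalence for compact $E'$, and hence for all $E'$. By the triangle identity, $\Psi$ sends the counit to a mod $p$ equivalence. As $\Psi$ is exact and conservative, the counit is itself a mod $p$ equivalence.

Both functors preserve mod $p$ equivalences, so they induce inverse equivalences
$$\mathcal C^\wedge_p\simeq\operatorname{IndCoh}(X)^\wedge_p .$$
This equivalence is symmetric monoidal because $\Phi$ is.

## 5. The dictionary

**Spheres.** Since $S^{t,w}=\Sigma^{t-2w}T^w$, we have $\Phi(S^{t,w})\simeq\Sigma^{t-2w}\omega^{\otimes-w}$. In particular,
$$\pi_{t,w}(\mathbf 1^\wedge_p)\cong\pi_{t-2w}\bigl(\Gamma(X;\omega^{\otimes w})^\wedge_p\bigr),$$
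which is the cohomological formula of [G2].

For the remaining entries, put $L_a=\Phi(S^{0,a})=\tau_{\ge-2a}R^\bullet$, with the trivialization $c^*L_a\simeq\mathcal O_{\mathcal M}$ given by (3). Each $L_a^n$ is free over $B^n$ on a unit of $R^n$ of degree $-2a$. So the map
$$c^*:\operatorname{map}(L_a,L_b)\longrightarrow\operatorname{map}(\mathcal O_{\mathcal M},\mathcal O_{\mathcal M})\tag{6}$$
is $\operatorname{Tot}\tau_{\ge2(a-b)}R^\bullet\to\operatorname{Tot}R^\bullet$. Since $R^\bullet$ is even, its cofibre has homotopy only in degrees $\le2(a-b)-2$. Completion at $p$ raises this bound by at most one. Consequently:

$(*)$ *For $a\le b$, the $p$-completion of (6) is an equivalence on underlying spaces.*

**The element $\tau$.** The only property of $\tau\in\pi_{0,-1}(\mathbf 1^\wedge_p)$ that we need is that its Betti realization is $1$. By (3), the image under $\Phi$ of $\tau:S^{0,b-1}\to S^{0,b}$ is sent to $1$ by $c^*$. So is the canonical map $L_{b-1}\to L_b$. By $(*)$, these two maps are homotopic after completion. Taking $b=0$ gives $\tau\leftrightarrow\beta$.

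**The special fibre.** Taking cofibres and using evenness gives
$$\mathbf 1/\tau\leftrightarrow\operatorname{cofib}(\tau_{\ge2}R^\bullet\to\tau_{\ge0}R^\bullet)=\pi_0R^\bullet=\mathcal O_{\mathcal M^\heartsuit}.$$

**The generic fibre.** The object $\mathbf 1[\tau^{-1}]=\operatorname{colim}_bS^{0,b}$ corresponds to $\operatorname{colim}_bL_b$. Let $c_*$ be the right adjoint of $c^*$ on ind-coherent sheaves. The trivializations give a map $\operatorname{colim}_bL_b\to c_*\mathcal O_{\mathcal M}$. Mapping in from the compact generator $L_a$ gives the colimit over $b$ of the maps (6). This is an equivalence, because the bound $2(a-b)-2$ tends to $-\infty$. Hence $\mathbf 1[\tau^{-1}]\leftrightarrow\mathcal O_{\mathcal M}$.

**Filtered spectra.** The two forgetful functors are
$$E\mapsto\operatorname{map}(S^{0,*},E),\qquad \mathcal F\mapsto\operatorname{map}(L_*,\mathcal F)=\operatorname{map}(\mathcal O_X,\Sigma^{2*}\omega^{\otimes*}\otimes\mathcal F).$$
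We have matched the towers $S^{0,*}$ and $L_*$, so these functors agree.

Their lax symmetric monoidal structures also agree. These come from symmetric monoidal structures on the towers that lift the constant tower under $\mathrm{Be}$ and $c^*$ respectively. Consider the symmetric monoidal $\infty$-category of $p$-complete pairs $(L,\ c^*L\simeq\mathcal O_{\mathcal M})$. By $(*)$, the space of maps of pairs from $L_a$ to $L_b$ is contractible for $a\le b$. It is empty for $a>b$, since $1\in\pi_0\mathrm{MP}^\wedge_p$ does not lift to a $2$-connective spectrum. So the $L_a$ span a copy of the poset $\mathbf Z$. By (3), both towers define symmetric monoidal functors into this poset. They agree on objects, and hence agree.

This completes the proof of the theorem. ∎

## 6. Remarks

**1. The other meaning of "$p$-completed".** One may instead work with modules over the completed units. The map $\mathcal O_X\to\Phi(\mathbf 1^\wedge_p)$ is a mod $p$ equivalence, so there is a canonical $\mathbb E_\infty$-map $\Phi(\mathbf 1^\wedge_p)\to(\mathcal O_X)^\wedge_p$. It induces a symmetric monoidal functor
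$$\operatorname{Mod}_{\mathbf 1^\wedge_p}(\mathcal C)\to\operatorname{Mod}_{(\mathcal O_X)^\wedge_p}(\operatorname{IndCoh}(X)).$$
This functor preserves colimits and matches the standard compact generators. On their mapping spectra it is the $p$-completion of (5). It is therefore also an equivalence.

**2. The Gheorghe–Isaksen theorem.** Combine (3), (5) and $(*)$ with the classical equivalence $S\simeq\operatorname{Tot}R^\bullet$. It follows that, for every prime $p$ and all $a\le b$, Betti realization identifies the space of $p$-complete maps $S^{0,a}\to S^{0,b}$ with $\Omega^\infty S^\wedge_p$. In particular, $\tau$ exists and is determined by its realization. This is the statement that the filtered proof takes as an input.
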